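\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\detlb}{detlb}
\newcommand{\mm}[1]{\mathbf{#1}}

\title{A Short Proof of the Gap between Hereditary Discrepancy and the Determinant Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lov\'{a}sz, Spencer, and Vesztergombi [European Journal of Combinatorics, 1986] bounded the hereditary discrepancy of a set system from below using the minors of its incidence matrix. For $m$ sets on $n$ elements, Jiang and Reis [SOSA, 2022] showed that this determinant lower bound loses at most a factor of order $\sqrt{\log m\log n}$. Li and Nikolov [SIAM Journal on Discrete Mathematics, 2024] showed that such a loss can occur whenever $n\le m\le 2^{n^{1-\epsilon}}$. We give a short, self-contained proof of their theorem. Our sets are built by choosing one path in each of several binary trees. A greedy walk down the trees bounds the discrepancy, and a triangular change of basis reduces the bound on the minors to Hadamard's inequality.
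\end{abstract}

\section{Introduction}

Consider a system of $m$ subsets of an $n$-element universe, given by its incidence matrix $\mm{A}\in\{0,1\}^{m\times n}$. A \emph{coloring} of the universe is a vector $\mm{x}\in\{\pm1\}^n$, and the entries of $\mm{A}\mm{x}$ record how unevenly it splits each set. The \emph{discrepancy} and the \emph{hereditary discrepancy} of $\mm{A}$, or of any real matrix, are
\[
\disc(\mm{A})\coloneqq\min_{\mm{x}\in\{\pm1\}^n}\|\mm{A}\mm{x}\|_\infty,
\qquad
\herdisc(\mm{A})\coloneqq\max_{\mm{B}}\disc(\mm{B}),
\]
where $\mm{B}$ ranges over the submatrices of $\mm{A}$. All logarithms below are to base two, and $\lesssim$ hides an absolute constant.

Lov\'{a}sz, Spencer, and Vesztergombi~\cite{LSV86} proved that $\herdisc(\mm{A})$ is at least half of the \emph{determinant lower bound}
\[
\detlb(\mm{A})\coloneqq\max\left\{|\det(\mm{B})|^{1/s} : s\ge1,\ \mm{B}\text{ is an $s\times s$ submatrix of }\mm{A}\right\}.
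\]
An example of Hoffman shows that the ratio $\herdisc(\mm{A})/\detlb(\mm{A})$ is unbounded, and a construction of P\'{a}lv\"{o}lgyi~\cite{Pal10} makes it of order $\log n$. Both are described by Matou\v{s}ek~\cite{Mat13}, who gave the first polylogarithmic upper bound on the ratio. Jiang and Reis~\cite{JR22} sharpened his bound to
\[
\frac{\herdisc(\mm{A})}{\detlb(\mm{A})}\lesssim\sqrt{\log(2m)\log(2n)}.
\]
Li and Nikolov~\cite{LN24} then proved that this is optimal throughout the range $n\le m\le2^{n^{1-\epsilon}}$, for each fixed $\epsilon>0$. See~\cite[Chapter 7]{BN26} for further background.

In this paper we give a simpler proof of the theorem of Li and Nikolov, in the following explicit form. The proof is completed in Section~\ref{sec:forest}.

\begin{theorem}\label{thm:main}
For all integers $2\le n\le m\le2^n$, there is a matrix $\mm{A}\in\{0,1\}^{m\times n}$ with
\begin{equation}\label{eq:main}
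\frac{\herdisc(\mm{A})}{\detlb(\mm{A})}\ge\frac1{10}\sqrt{\log m\cdot\log\frac{2n}{\log m}}.
\end{equation}
In particular, if $\epsilon\in(0,1)$ and $m\le2^{n^{1-\epsilon}}$, then this ratio is at least $\frac{\sqrt{\epsilon}}{10}\sqrt{\log m\log n}$.
\end{theorem}

The second assertion is Theorem~1 of~\cite{LN24}, where the dependence of the constant on $\epsilon$ is left implicit. The factor $\sqrt\epsilon$ is unavoidable: the ratio is always $\lesssim\sqrt n$ by Theorem~2 of~\cite{LN24}, and one may take $\epsilon=1/\log n$ and $m=2^{n/2}$. Up to the constant, \eqref{eq:main} can also be extracted from the matrices of~\cite{LN24} by retuning their parameters, so our contribution is the proof. The only facts it uses without proof are elementary properties of determinants, including the Laplace expansion and Hadamard's inequality.

Several ingredients come from earlier work. Our building block is the binary tree behind the discrete Haar basis. Kunisky~\cite{Kun23} used this tree for discrepancy lower bounds, and Li and Nikolov split its matrix into positive and negative parts to get a set system. The walk that follows the colors down a tree is the known argument for this matrix, and it also underlies P\'{a}lv\"{o}lgyi's example (see~\cite[Section 5]{Mat13}). The plan of amplifying the gap using many copies of the tree is due to Li and Nikolov. Sparsifying a matrix of tree paths by column operations before applying Hadamard's inequality is a familiar device, used for instance by Bruhn and Rautenbach~\cite[Section 6]{BR18}. The use of the Laplace expansion for a union of two set systems appears in~\cite[Section 4]{Mat13}. What we change is the way in which the copies are combined.

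\section{Proof Structure}\label{sec:structure}

Li and Nikolov take the Kronecker product of the incidence matrix of the power set of $N$ elements with the matrix of a depth $k$ tree. The columns of the product fall into $N$ blocks, and each row repeats \emph{the same} row of the tree matrix in some subset of the blocks. Under a given coloring, different blocks may have different worst rows. Their proof therefore averages over the rows, and must show that a typical row has imbalance of order $\sqrt k$ under every coloring. This is done by finding the distribution of the imbalances and estimating a binomial sum. The minors are bounded by an induction on the depth, followed by a lemma of Matou\v{s}ek on matrices made of many blocks. The range $m\le n^2$ is treated separately.

We let every block choose \emph{its own} row. The worst rows of all blocks are then available at once, so there is nothing to average. The price is that each block multiplies the number of rows by $2^k$ rather than by $2$. We can thus afford only $d\approx(\log m)/k$ blocks, and the discrepancy is of order $dk\approx\log m$. However, having fewer blocks also lowers the determinant lower bound, to order at most $\sqrt d$. The reason is that a path in a tree becomes a single coordinate vector in a suitable basis, so that a union of $d$ paths becomes a vector of length at most $\sqrt d$. The resulting ratio is $k\sqrt d\approx\sqrt{k\log m}$, and $k$ can be taken to be about $\log(2n/\log m)$.

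\section{A Forest of Binary Trees}\label{sec:forest}

Fix integers $d,k\ge1$, and take $d$ disjoint perfect binary trees of depth $k$. Label the two edges descending from each internal node with $+$ and $-$. Our universe consists of the $d(2^k-1)$ internal nodes.

For a node $v$ and a sign $\sigma\in\{+,-\}$, let $P_\sigma(v)$ be the set of proper ancestors of $v$ at which the path from the root to $v$ takes the edge labeled $\sigma$. For each sign $\sigma$, and each choice $\ell=(\ell_1,\ldots,\ell_d)$ of one leaf from every tree, our system contains the set
\[
S_\sigma(\ell)\coloneqq P_\sigma(\ell_1)\cup\cdots\cup P_\sigma(\ell_d).
\]
Let $\mm{A}_\sigma$ be the incidence matrix of the sets $S_\sigma(\ell)$, with one row for each of the $2^{dk}$ choices of $\ell$, and put
\[
\mm{A}_{d,k}\coloneqq\begin{pmatrix}\mm{A}_+\\ \mm{A}_-\end{pmatrix}\in\{0,1\}^{2^{dk+1}\times d(2^k-1)}.
\]

\begin{lemma}\label{lem:disc}
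$\disc(\mm{A}_{d,k})\ge dk/2$.
\end{lemma}
\begin{proof}
Given a coloring, walk down each tree from its root, always leaving a node along the edge labeled with that node's color. The walks visit $dk$ internal nodes and end at some leaves $\ell=(\ell_1,\ldots,\ell_d)$. The set $S_\sigma(\ell)$ consists precisely of the visited nodes of color $\sigma$. Hence one of $S_+(\ell)$ and $S_-(\ell)$ is a monochromatic set of size at least $dk/2$.
\end{proof}

\begin{lemma}\label{lem:det}
$\detlb(\mm{A}_{d,k})\le2\sqrt d$.
\end{lemma}
\begin{proof}
First fix a sign $\sigma$, and let $\mm{B}$ be an $s\times s$ submatrix of $\mm{A}_\sigma$, with column set $J$. Let $\mm{T}$ be the $J\times J$ matrix whose row $v$ is the indicator vector of
\[
T_v\coloneqq\bigl(\{v\}\cup P_\sigma(v)\bigr)\cap J.
\]
When $J$ is ordered by depth, $\mm{T}$ is triangular with ones on the diagonal, so $\det(\mm{T})=1$.

For any leaf $w$, the set $P_\sigma(w)\cap J$ is either empty or equal to $T_v$, where $v$ is its deepest element. This is because the paths from the root to $w$ and to $v$ take the same edges above $v$. Therefore each row of $\mm{B}$ is a sum of distinct rows of $\mm{T}$, at most one from each tree. In other words, $\mm{B}=\mm{C}\mm{T}$ for a square $0$-$1$ matrix $\mm{C}$ with at most $d$ ones in each row. Hadamard's inequality bounds $|\det(\mm{C})|$ by the product of the Euclidean lengths of its rows, so
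\begin{equation}\label{eq:minor}
|\det(\mm{B})|=|\det(\mm{C})|\le d^{s/2}.
\end{equation}

Now take any $s\times s$ submatrix of $\mm{A}_{d,k}$, and suppose that $r$ of its rows come from $\mm{A}_+$. The Laplace expansion along these rows writes its determinant as a signed sum of $\binom sr\le2^s$ terms. Each term is the product of an $r\times r$ minor of $\mm{A}_+$ and an $(s-r)\times(s-r)$ minor of $\mm{A}_-$, where an empty minor equals one. By~\eqref{eq:minor}, the determinant is at most $2^sd^{s/2}$ in absolute value.
\end{proof}

It remains to choose $d$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\coloneqq\log(2n/\log m)$, which is at least one since $m\le2^n$. If $m<16$, then $\log m<4$ and $\lambda<5$. The right-hand side of~\eqref{eq:main} is then below one, and a $0$-$1$ matrix with a single nonzero entry suffices. For $m\ge16$, set
\[
k\coloneqq\lfloor\lambda\rfloor,\qquad d\coloneqq\left\lfloor\frac{\log m-1}{k}\right\rfloor.
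\]
Since $2n/\log m\le m/2$, we have $1\le k\le\log m-1$, and so $d\ge1$. The matrix $\mm{A}_{d,k}$ has $2^{dk+1}\le m$ rows and
\[
d(2^k-1)\le dk\cdot2^{k-1}\le\log m\cdot\frac{n}{\log m}=n
\]
columns. Extend it by zeros to an $m\times n$ matrix $\mm{A}$. This creates no new nonzero minors, and keeps $\mm{A}_{d,k}$ as a submatrix. As $\lfloor t\rfloor\ge t/2$ for $t\ge1$, we have $k\ge\lambda/2$ and $dk\ge(\log m-1)/2\ge\frac38\log m$. Lemmas~\ref{lem:disc} and~\ref{lem:det} now give
\[
\frac{\herdisc(\mm{A})}{\detlb(\mm{A})}\ge\frac{dk/2}{2\sqrt d}=\frac{\sqrt{dk\cdot k}}{4}\ge\frac{\sqrt3}{16}\sqrt{\lambda\log m}\ge\frac1{10}\sqrt{\lambda\log m}.
\]
This is~\eqref{eq:main}. If $m\le2^{n^{1-\epsilon}}$, then $\lambda\ge\epsilon\log n$, which gives the second assertion.
\end{proof}

\subsection{Further Observations}

Nothing in this subsection is needed for Theorem~\ref{thm:main}. We first note that our construction interpolates between two known examples. For $k=1$, the sets form the power set of a $d$-element universe, whose gap of order $\sqrt{\log m}$ is pointed out in~\cite{JR22}. For $d=1$, the matrix is the $0$-$1$ version of the Haar matrix from~\cite{LN24} with its first column deleted, and the gap is of order $\log n$.

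Letting each block choose its own row also amplifies the gap of an arbitrary matrix. In this generality the change of basis is not available, and we bound the minors as Li and Nikolov do, using~\cite[Lemma 4]{Mat13}. That lemma states that if every row of a matrix is a row of one of the real matrices $\mm{M}_1,\ldots,\mm{M}_d$, then its determinant lower bound is at most $\sqrt{ed}\cdot\max_i\detlb(\mm{M}_i)$.

\begin{claim}
Let $\mm{M}$ be a real $p\times q$ matrix. Let $\mm{M}^{(d)}$ be the $(p+1)^d\times dq$ matrix whose rows are all concatenations of $d$ vectors, each of which is zero or a row of $\mm{M}$. Then
\[
\disc(\mm{M}^{(d)})\ge\frac d2\cdot\disc(\mm{M})
\qquad\text{and}\qquad
\detlb(\mm{M}^{(d)})\le\sqrt{ed}\cdot\detlb(\mm{M}).
\]
\end{claim}
\begin{proof}
Given a coloring, choose for each of the $d$ blocks of columns a row of $\mm{M}$ whose inner product with the colors of that block is at least $\disc(\mm{M})$ in absolute value. At least half of these inner products are nonnegative, or at least half are nonpositive. Keeping the corresponding rows, and using zero in the other blocks, proves the first inequality.

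Each block of columns is a matrix made of zero rows and copies of rows of $\mm{M}$, so its nonzero minors are, up to sign, minors of $\mm{M}$. Applying Matou\v{s}ek's lemma to the transposes of the $d$ blocks proves the second inequality.
\end{proof}

\end{document}
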